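\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\wT}{\widetilde T}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

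\begin{document}

\title[Sharp functional correlation decay and normal approximation]
{Sharp functional correlation decay and optimal normal approximation for time-dependent intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compositions of Pomeau--Manneville maps whose parameters vary arbitrarily in $(0,\beta_*]$. We prove a sharp functional correlation bound in which regularity is needed only on exponentially small scales, and a second-order bound which needs no time gap. For every $\beta_*<1/2$ we then obtain a multivariate central limit theorem, in the Kantorovich distance and over convex sets. The rate is $\sigma^{-1}$, $\sigma^{-1}\log\sigma$ or $\sigma^{2-1/\beta_*}$ according as $\beta_*$ is below, at or above $1/3$, where $\sigma^2$ is the least eigenvalue of the covariance matrix. Nothing is assumed about the growth of $\sigma$, and all three rates are optimal.
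\end{abstract}

\maketitle

\section{Introduction}

A functional correlation bound says that, in an expectation involving many points of one orbit, the points after a time gap can be replaced by those of an independent orbit. Lepp\"anen \cite{L17} proved such a bound for time-dependent Pomeau--Manneville maps. Combining it with a theorem of P\`ene \cite{Pe}, he obtained the rate $N^{-1/2}$ in the multivariate central limit theorem (CLT) for a single map with parameter below $1/3$. Bounds of this type now underlie many quantitative limit theorems \cite{HeL,LS,FV,LNN,HaL,FW}.

In this paper we strengthen the bound of \cite{L17} in two ways (Theorems \ref{corr} and \ref{gapless}). We then find the optimal rate in the multivariate CLT for all parameters below $1/2$, for time-dependent maps and observables, with no hypothesis on the growth of the variance (Theorems \ref{clt} and \ref{sharp}).

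\subsection{Some notation}
We write $|\cdot|$ for the Euclidean norm, the operator norm and the length of an interval, and $\|z\|_1=\sum_i|z_i|$. Intervals of times consist of integers. The constants $C,c>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the number $\beta_*$ fixed below and on the dimension $d$, unless we say otherwise.

Let $Z\sim\cN(0,I_d)$, and let $\Phi_\Sigma(h)$ be the expectation of $h$ under $\cN(0,\Sigma)$. The Kantorovich and convex distances are
\[
d_\kappa(X,Y)=\sup_{\Lip(h)\le1}|\bE h(X)-\bE h(Y)|,\qquad
d_c(X,Y)=\sup_{B\text{ convex}}|\bP(X\in B)-\bP(Y\in B)|.
\]
The latter dominates the Kolmogorov distance.

\subsection{A class of intermittent maps}
For $\alpha\in(0,1)$, the map of \cite{LSV} is
\[
T_\alpha(x)=\begin{cases}x(1+2^\alpha x^\alpha),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1.\end{cases}
\]
Fix $\beta_*\in(0,1)$ and put $p=1/\beta_*$. A sequence $(\alpha_n)_{n\ge0}$ is \emph{admissible} if $0<\alpha_n\le\beta_*$ for all $n$. We write $\wT_n=T_{\alpha_{n-1}}\circ\dots\circ T_{\alpha_0}$ and $\wT_0=\mathrm{id}$. Let $\cC_*$ be the cone of continuous, integrable, non-increasing $\varphi\colon(0,1]\to[0,\infty)$ such that $x^{1+\beta_*}\varphi$ is non-decreasing and $\varphi(x)\le2^{\beta_*}(2+\beta_*)x^{-\beta_*}\int\varphi$. It contains the constant $1$ and the density of the absolutely continuous invariant probability measure $\hat\mu$ of $T_{\beta_*}$.

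For a single map and scalar observables, Gou\"ezel proved a Berry--Esseen theorem, with rate $N^{-1/2}$ for $\alpha<1/3$ and slower rates for $1/3\le\alpha<1/2$ \cite{G05}. For $\alpha>1/2$ the CLT fails in general \cite{G04b}. For admissible sequences, the CLT was proved in \cite{NTV} under a growth condition on the variance. Stein's method gave rates in \cite{HeL,LS}, and the rate $N^{-1/2}$ in the quadratic Wasserstein distance for scalar sums and $\beta_*<1/4$ in \cite{HaL}. The weakest growth condition we know of is that of Fleming-V\'azquez and Wang \cite{FW}, who ask that the standard deviation be at least $N^\kappa$ for some $\kappa>\beta_*$. They also show that this threshold cannot be lowered for general systems with a functional correlation bound. For \emph{uniformly} expanding sequences, Dolgopyat and Hafouta \cite{DH} obtained optimal scalar rates without growth conditions, and Lepp\"anen \cite{L24} treated the convex distance.

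\subsection{Functional correlation decay}
Our first result holds for every $\beta_*\in(0,1)$.

\begin{thm}\label{corr}
Let $(\alpha_n)$ be admissible. Fix integers $0\le n_0<\dots<n_k$ and $-1=l_0<l_1<\dots<l_q<l_{q+1}=k$, and put $g_i=n_{l_i+1}-n_{l_i}$ for $1\le i\le q$. Let $F\colon[0,1]^{k+1}\to\bR$ be bounded and measurable, and set
\[
\omega_F(\delta)=\sup\{|F(z)-F(z')|:\ \|z-z'\|_1\le\delta,\ z_j=z_j'\text{ for }j>l_q\}.
\]
Let $H(y_0,\dots,y_q)=F(z_0,\dots,z_k)$, where $z_j=\wT_{n_j}y_i$ for $l_i<j\le l_{i+1}$. Then, for all probability measures $\mu_0,\dots,\mu_q$ with densities in $\cC_*$,
\begin{equation}\label{eq:fcb}
\Big|\int H(y,\dots,y)\,d\mu_0(y)-\int H\,d(\mu_0\otimes\dots\otimes\mu_q)\Big|
\le\sum_{i=1}^q\Big(C\|F\|_\infty\,g_i^{1-1/\beta_*}+\omega_F(e^{-cg_i})\Big).
\end{equation}
\end{thm}

If $F$ is $L$-Lipschitz in each of $z_0,\dots,z_{l_q}$, then $\omega_F(\delta)\le L\delta$. In that case the bound of \cite[Theorem 1.1]{L17} is $C(\|F\|_\infty+L)\sum_i g_i^{1-p}(\log g_i)^p$. The logarithm is already absent from the memory loss estimate of \cite{KL}, and from the functional correlation bound for a single map in \cite{FV}. The main gain in \eqref{eq:fcb} is that regularity is separated from the polynomial term. The rate $g^{1-p}$ persists when $L$ is exponentially large in the gap, or when $F$ has only the modulus of continuity $|\log\delta|^{1-p}$.

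Both terms are needed. The rate $g^{1-p}$ is attained by ordinary correlations \cite{G04a}. For $F(z_0,z_1)=\cos(2\pi\wT_gz_0)\cos(2\pi z_1)$, with $n_0=0$, $n_1=g$ and $\mu_0=\mu_1$, the left side of \eqref{eq:fcb} is $\gtrsim1$, while $\omega_F(\delta)\le2\pi3^g\delta$. So $e^{-cg}$ cannot be replaced by $4^{-g}$.

The second result needs no gap, and it only sees the interaction between past and future. For $\beta_*<1/2$ and $0<\ve\le1/2$, define
\[
r(\ve)=\begin{cases}\ve,&\beta_*<1/3,\\ \ve\log(1/\ve),&\beta_*=1/3,\\ \ve^{1/\beta_*-2},&1/3<\beta_*<1/2.\end{cases}
\]

\begin{thm}\label{gapless}
Let $\beta_*<1/2$, let $(\alpha_n)$ be admissible, and let $\mu$ be a probability measure with density in $\cC_*$. Let $0<\ve\le1/2$, and let $F\colon[0,1]^k\times[0,1]^{N-k}\to\bR$ be continuous with
\[
|F(z;w)-F(z';w)-F(z;w')+F(z';w')|\le\min\{1,\ \ve^2\|z-z'\|_1\|w-w'\|_1\}.
\]
Then $H(y,y')=F\big((\wT_ny)_{0\le n<k};(\wT_ny')_{k\le n<N}\big)$ satisfies
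\[
\Big|\int H(y,y)\,d\mu(y)-\int H\,d(\mu\otimes\mu)\Big|\lesssim\ve\,r(\ve).
\]
\end{thm}

\subsection{Results on normal approximation}

\begin{thm}\label{clt}
Let $\beta_*<1/2$, let $(\alpha_n)$ be admissible, and let $\mu$ be a probability measure with density in $\cC_*$. Let $f_0,\dots,f_{N-1}\colon[0,1]\to\bR^d$ satisfy $\Lip(f_n)\le1$, and put
\[
S=\sum_{n=0}^{N-1}\big(f_n\circ\wT_n-\mu(f_n\circ\wT_n)\big).
\]
Let $\Sigma_N$ be the covariance matrix of $S$ under $\mu$, and $\sigma_N^2$ its least eigenvalue. If $\sigma_N\ge2$, then $W=\Sigma_N^{-1/2}S$ satisfies
\[
d_\kappa(W,Z)+d_c(W,Z)\le C(\beta_*,d)\,r(1/\sigma_N).
\]
\end{thm}

The bound involves neither $N$ nor the other eigenvalues. In particular, the CLT holds whenever $\sigma_N\to\infty$, however slowly. We do not track the dependence on $d$. The next statement extends the stationary theorem of \cite{L17} to all $\beta_*<1/2$ and to convex sets.

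\begin{cor}\label{stat}
Let $\beta_*<1/2$, and let $f\colon[0,1]\to\bR^d$ be Lipschitz with $\hat\mu(f)=0$. Suppose that the limiting covariance $\Sigma$ of $N^{-1/2}\sum_{n<N}f\circ T_{\beta_*}^n$ under $\hat\mu$ is positive definite. Then both distances from this vector to $\cN(0,\Sigma)$ are $O(N^{-1/2})$ if $\beta_*<1/3$, $O(N^{-1/2}\log N)$ if $\beta_*=1/3$, and $O(N^{1-1/(2\beta_*)})$ if $\beta_*>1/3$. The constants depend on $f$.
\end{cor}

\begin{thm}\label{sharp}
Let $\beta_*<1/2$, $\alpha_n\equiv\beta_*$, $\mu=\hat\mu$ and $d=1$. There is a $1$-Lipschitz $f$ such that, for $f_n\equiv f$ and large $N$, we have $\sigma_N^2\asymp N$ and
\[
\min\{d_\kappa(W,Z),d_c(W,Z)\}\gtrsim r(1/\sigma_N),
\]
with constants depending on $f$. If $\beta_*\ge1/3$, every $1$-Lipschitz $f$ with $f(0)\ne\hat\mu(f)$ has this property.
\end{thm}

The proofs use an auxiliary Markov chain which regenerates exactly. Regeneration and coupling were used for such maps in \cite{Ko,KL}, and monotone densities were combined with coupling for convex maps in \cite{CL}. Our meeting times come from the classical coupling of renewal processes \cite{Li}. The proof of Theorem \ref{gapless} is in the spirit of the resampling identities of \cite{Ch}. We also use Lindeberg's method for martingales (cf.\ \cite{Bo}) and blocks of bounded variance, as in \cite{DH}. Growth conditions are removed by Lemma \ref{key}, which uses the form of the maps near the fixed point and not only their mixing rate.

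\section{Preliminaries}

Fix an admissible sequence. We write $x_n=\wT_nx_0$, and call $s_n=\mathbf 1_{[1/2,1]}(x_n)$ the \emph{symbol} at time $n$.

\begin{fact}[\cite{LSV,AHNTV}]\label{cone}
For $\alpha\le\beta_*$, the transfer operator of $T_\alpha$ maps $\cC_*$ into itself.
\end{fact}

So if $x_0$ has a density in $\cC_*$, the density $\varphi_n$ of $x_n$ satisfies
\begin{equation}\label{eq:dens}
\bP(x_n<z)\lesssim z^{1-\beta_*},\qquad\varphi_n(1)\gtrsim1.
\end{equation}
For the second bound, choose $z_0\gtrsim1$ with $\bP(x_n<z_0)\le1/2$. Then $\varphi_n(z_0)\ge1/2$, and hence $\varphi_n(1)\ge z_0^{1+\beta_*}/2$.

\subsection{Inverse branches}
Let $v_{n,0}$ and $v_{n,1}$ be the left and right inverse branches of $T_{\alpha_n}$, extended to $[0,1]$. They are increasing, concave and $1$-Lipschitz. A \emph{trajectory} with symbols $(s_n)$ is a sequence satisfying $y_n=v_{n,s_n}(y_{n+1})$. For $I=[a,a')$, put $\ell(I)=v_{a,0}\circ\dots\circ v_{a'-1,0}(1)$. An orbit has only zeros on $I$ exactly when $x_a<\ell(I)$.

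\begin{lem}\label{branch}
\begin{itemize}
\item[(a)] The image of any composition $v_{a,s_a}\circ\dots\circ v_{a'-1,s_{a'-1}}$ has length at most $\ell(I)\lesssim|I|^{-p}$. Moreover, $\sum_{n\in I}\ell(I)^{\alpha_n}\lesssim\log(1/\ell(I))$.
\item[(b)] Let $y,y'$ be trajectories with the same symbols on $[a,t)$. Then $\sum_{a\le n<t}|y_n-y_n'|\lesssim1$. If $s_{t-1}=1$, this sum is $\lesssim|y_t-y_t'|$. If $a\le k<t$ and there are $j$ ones in $[k,t)$, then $\sum_{a\le n\le k}|y_n-y'_n|\lesssim2^{-j}$.
\item[(c)] Every composition $v$ of left branches satisfies $v'(1)\ge v'(1/2)/4$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By concavity and $v_{n,0}(z)\ge z/2$, we have $|v_{n,s}(J)|\le v_{n,0}(|J|)$ for every interval $J$. This gives the first bound. For $0<y<1/2$,
\[
y^{-\beta_*}-(T_{\alpha_n}y)^{-\beta_*}\ge y^{-\beta_*}\big(1-(1+(2y)^{\beta_*})^{-\beta_*}\big)\gtrsim1,
\]
so $\ell(I)^{-\beta_*}\gtrsim|I|$. Finally, the left branches carry $\ell(I)$ to $1$, and step $n$ multiplies the point by at least $1+\ell(I)^{\alpha_n}$. Take logarithms.

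(b) The first bound follows from (a). A composition $v$ of $i\ge1$ branches is concave, so $v'\le2(v(1/2)-v(0))\lesssim i^{-p}$ on $[1/2,1]$. This gives the second. For the third, with $j\ge1$, note that $|y_n-y_n'|\le2^{-j}$ at the first $n\ge k$ with $s_n=1$, and use the second bound.

(c) It suffices to show that $z^2v'(z)$ is non-decreasing. With $y=v_{n,0}(z)$ and $w=(2y)^{\alpha_n}$,
\[
z^2(v\circ v_{n,0})'(z)=y^2v'(y)\,\frac{(1+w)^2}{1+(1+\alpha_n)w}.
\]
The fraction increases with $w$, so the property follows by induction.
\end{proof}

By (a), each infinite sequence of symbols has exactly one trajectory.

\subsection{An auxiliary Markov chain}

\begin{fact}[Khinchine; see {\cite[V.9]{Fe}}]\label{khin}
A non-increasing probability density $\varphi$ on $(0,1)$ is, in a unique way, a mixture of the uniform densities on $(0,u)$, $0<u\le1$. The mixing measure gives mass $\varphi(1-)$ to $u=1$.
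\end{fact}

We enlarge the probability space and construct variables $u_n\in(0,1]$ such that,
\[
\text{given }\cG_n=\sigma(u_0,s_0,u_1,\dots,s_{n-1},u_n),\text{ the point }x_n\text{ is uniform on }(0,u_n).
\]
The variable $u_0$ is the mixing variable for the density of $x_0$. Given $\cG_n$ and $s_n$, the density of $x_{n+1}$ is proportional to $v_{n,s_n}'\mathbf 1\{v_{n,s_n}<u_n\}$. It is non-increasing and depends only on $(n,u_n,s_n)$. Let $u_{n+1}$ be its mixing variable, drawn from its conditional law given $x_{n+1}$ with fresh randomness.

We call $(x_n,s_n,u_n)_n$ a \emph{chain}. Given $\cG_k$, its law from time $k$ on depends only on $(k,u_k)$, and we denote it by $\bP_{k,u_k}$. The same then holds at finite stopping times. A time $n$ is called
\begin{itemize}
\item \emph{good} if $u_n\ge1/2$ (so $s_n=0$ at all other times);
\item a \emph{renewal} if $s_{n-1}=1$ and $u_n=1$;
\item a \emph{meeting} of two chains if it is a renewal for both.
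\end{itemize}
If $u_{n-1}=1$, then $n$ is a renewal with probability $1/2$. By \eqref{eq:dens} and Fact \ref{khin}, a chain started at time $k$ from a density in $\cC_*$ therefore satisfies
\begin{equation}\label{eq:ren}
\bP(n\text{ is a renewal})\gtrsim1\qquad(n>k).
\end{equation}
This includes $\bP_{k,1}$. A chain is \emph{regular} if it starts from a density in $\cC_*$, or has law $\bP_{k,u}$ with $u\ge1/2$. In the latter case the density of $x_k$ is at most $2$. So every regular chain satisfies the first bound in \eqref{eq:dens}.

\begin{lem}\label{tails}
Let $m\ge1$. In \textup{(b)} and \textup{(c)}, the chains are regular and start no later than $n$.
\begin{itemize}
\item[(a)] Under $\bP_{k,u}$ with $u\ge1/2$, there is a renewal in $(k,k+m]$ with probability $1-O(m^{-p})$.
\item[(b)] Two independent chains meet in $[n,n+m]$ with probability $1-O(m^{1-p})$.
\item[(c)] A chain has at least $cm$ renewals in $[n,n+m]$ with probability $1-O(m^{1-p})$.
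\end{itemize}
\end{lem}

\begin{proof}
We use the following principle. Let $X_j\ge0$ be adapted to a filtration $(\cK_j)$, and let $J$ be a stopping time with exponential tail. If $\bP(X_j>t\mid\cK_{j-1})\lesssim t^{-\gamma}$ on $\{J\ge j\}$ for all $t>0$, then
\begin{equation}\label{eq:trials}
\bP(X_1+\dots+X_J>m)\le\sum_j\bP\big(J\ge j,\ X_j>m/(2j^2)\big)\lesssim m^{-\gamma}.
\end{equation}

(a) With probability at least $1/2$ we have $s_k=0$, and then $x_{k+1}$ has density $2v_{k,0}'\ge2/3$. So $u_{k+1}=1$ with probability at least $1/3$, and $k+2$ is a renewal with probability at least $1/6$. The density of $x_{k+2}$ is bounded by $9/2$. By Lemma \ref{branch}(a), the wait for the first good time $\ge k+2$ has tail $O(m^{-p})$. Now let $t_0=k$, and let $t_j$ be the first good time $\ge t_{j-1}+2$. Apply \eqref{eq:trials} to $X_j=t_j-t_{j-1}$, stopping when $t_{j-1}+2$ is a renewal.

(b) For one regular chain, the wait from any fixed time to the next good time has tail $O(m^{1-p})$, by \eqref{eq:dens} and Lemma \ref{branch}(a). By (a), so does the wait for a renewal. Put $t_0=n$. Let $t_j$ be the first renewal $\ge t_{j-1}$ of the first chain if $j$ is odd, and of the second chain if $j$ is even. Stop at the first $J\ge2$ with $t_J=t_{J-1}$, which is a meeting. Let $\cK_j$ record each chain up to the last of $t_1,\dots,t_j$ assigned to it. Given $\cK_j$, the chain examined next is regular, so $t_{j+1}-t_j$ has tail $O(m^{1-p})$. For $j\ge2$ this chain has law $\bP_{t_{j-1},1}$, so on $\{J>j\}$ we have $t_{j+1}=t_j$ with probability $\gtrsim1$, by \eqref{eq:ren}. Apply \eqref{eq:trials}.

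(c) We may assume that $m$ is large. There is a renewal in $[n,n+m/2]$ with probability $1-O(m^{1-p})$. By (a), the later gaps between renewals are stochastically dominated by i.i.d.\ variables $X_i$ with tail $O(t^{-p})$. Put $Y_i=\min\{X_i,m\}$. For small $c$ we have $\lceil cm\rceil\bE Y_1\le m/4$. Also $\bE Y_1^2\lesssim m^{1-\ve}$ for some $\ve>0$, and $\bE Y_1^\gamma\lesssim m^{\gamma-p}$ for fixed $\gamma>p$. Rosenthal's inequality with a large exponent $\gamma$ gives
\[
\bP\big(Y_1+\dots+Y_{\lceil cm\rceil}>m/2\big)\lesssim m^{-\gamma\ve/2}+m^{1-p}\lesssim m^{1-p}.\qedhere
\]
\end{proof}

\subsection{Interchanges}\label{swap}
Take two independent chains, and a stopping time $\tau$ of the pair which is a meeting. Given the past, $(s_n,u_n)_{n\ge\tau}$ and $(s_n',u_n')_{n\ge\tau}$ are independent with the same law. Interchange them, and recompute both trajectories from the new symbols. This operation \emph{preserves the joint law and the set of meetings}. The same holds for $\tau=0$ if the chains have the same initial law. By composing two such operations, we may also interchange the data on the interval between two such times.

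Let $\hat x$ be the first chain after an interchange at $\tau$. It has the law of $x$, shares the symbols of $x$ before $\tau$, and equals $x'$ from $\tau$ on. Hence Lemma \ref{tails}(b) gives the following.

\begin{lem}\label{couple}
If $p>2$, two regular chains started no later than $n$ can be coupled so as to coincide from a time $\tau\ge n$ on, where $\bE(\tau-n)\lesssim1$.
\end{lem}

\section{Proofs of Theorems \ref{corr} and \ref{gapless}}

\begin{proof}[Proof of Theorem \ref{corr}]
First let $q=1$, and write $l=l_1$, $a=n_l$, $g=g_1$. We may assume that $g$ is large. Take independent chains $x,x'$ started from $\mu_0,\mu_1$, and interchange them at the first meeting $\tau\ge a+g/2$. The difference to be estimated is
\[
\bE\big[F(\hat x_{n_0},\dots,\hat x_{n_k})-F(x_{n_0},\dots,x_{n_l},x'_{n_{l+1}},\dots,x'_{n_k})\big].
\]
By Lemma \ref{tails}(b,c), outside an event of probability $O(g^{1-p})$ we have $\tau\le a+g$, and $x$ has at least $c'g$ ones in $[a,\tau)$. Then $\hat x_{n_j}=x'_{n_j}$ for $j>l$, and Lemma \ref{branch}(b) gives
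\[
\sum_{n\le a}|\hat x_n-x_n|\le C2^{-c'g}\le e^{-cg}.
\]
So the integrand is at most $\omega_F(e^{-cg})$ in absolute value. On the exceptional event it is at most $2\|F\|_\infty$.

For $q>1$, apply this case to the last gap. Then fix $y_q$, and apply the induction hypothesis to the resulting function of $z_0,\dots,z_{l_q}$. Its supremum and modulus are at most those of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapless}]
For trajectories $y,y'$, write $F(y;y')=F((y_n)_{n<k};(y'_n)_{k\le n<N})$. Take independent chains $x,x'$ started from $\mu$. Cut the time axis into blocks, starting a new block at each meeting. Let $B_0$ be the block containing $k$, and $B_1,B_2,\dots$ the following ones. By Lemma \ref{tails}(b),
\[
\bP(|B_0|>m)\lesssim m^{1-p},\qquad\bE|B_j|\lesssim1\quad(j\ge1).
\]
Let $y^j$ be the trajectory with the symbols of $x'$ on $B_0\cup\dots\cup B_{j-1}$ and those of $x$ elsewhere. Then $y^0=x$, and $y^j_n\to x'_n$ for $n\ge k$. Thus
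\[
\bE[F(x;x)-F(x;x')]=\sum_{j\ge0}\bE[F(x;y^j)-F(x;y^{j+1})].
\]
Interchanging the data on $B_j$ preserves the joint law. To see this, split according to the position of $B_j$ in the list of all blocks, which no interchange alters, and use Section \ref{swap}. The interchange exchanges $y^j$ with $y^{j+1}$, and turns $x$ into some trajectory $\tilde x^j$. So the $j$th term equals
\[
\tfrac12\,\bE\big[F(x;y^j)-F(x;y^{j+1})-F(\tilde x^j;y^j)+F(\tilde x^j;y^{j+1})\big].
\]
Every block ends with a one in both chains. Lemma \ref{branch}(b) therefore gives
\[
\sum_{n\ge k}|y^j_n-y^{j+1}_n|\lesssim|B_j|,\qquad
\sum_{n<k}|x_n-\tilde x^j_n|\lesssim\begin{cases}|B_0|,&j=0,\\2^{-j},&j\ge1.\end{cases}
\]
The total is thus at most a constant times
\[
\bE\min\{1,\ve^2|B_0|^2\}+\ve^2\lesssim\ve^2\Big(1+\int_1^{1/\ve}t^{2-p}\,dt\Big)\lesssim\ve\,r(\ve).\qedhere
\]
\end{proof}

\section{Multivariate normal approximation}

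From now on $p>2$, and $x$ is a chain started from $\mu$. We center the $1$-Lipschitz observables so that $\bE f_n(x_n)=0$. Then $|f_n|\le1$. Put $f_n=0$ for $n\ge N$, and
\[
S_k=\sum_{n<k}f_n(x_n),\qquad S=S_N,\qquad A_k=\sum_{n<k}f_n(0).
\]
We have $S_k=\pi_k(x_k)$ for the $\cG_k$-measurable function
\[
\pi_k(z)=\sum_{n<k}f_n\big(v_{n,s_n}\circ\dots\circ v_{k-1,s_{k-1}}(z)\big).
\]
By Lemma \ref{branch}(b), $\pi_k$ has oscillation $O(1)$, and $\Lip(\pi_k)\lesssim1$ if $s_{k-1}=1$. By Lemma \ref{couple},
\begin{equation}\label{eq:mean}
\Big|\bE_{k,u}\sum_{n\ge k}f_n(x_n)\Big|\lesssim1\qquad(u\ge1/2).
\end{equation}

\subsection{Long excursions and the variance}
While an orbit stays near $0$, its sum follows $A$. The next lemma bounds the frequency of the resulting large increments by the variance instead of by $N$.

\begin{lem}\label{key}
There is a constant $R_0\ge1$ with the following property. If $R\ge R_0$, then for any family of disjoint intervals $I=[a,a')$ with $|A_{a'}-A_a|\ge R$,
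\[
\sum_I\bP(s_n=0\text{ for all }n\in I)\lesssim R^{-p}\,\bE|S|^2.
\]
\end{lem}

\begin{proof}
By passing to coordinates we may assume $d=1$. For $k\ge1$, define
\[
\rho_k=\min\{n\ge k:s_{n-1}=1\},\qquad w_k=\bE\big(\bE[S\mid\cG_{\rho_{k+1}}]-\bE[S\mid\cG_{\rho_k}]\big)^2.
\]
The $\rho_k$ are non-decreasing stopping times, so $\sum_kw_k\le\bE S^2$.

For $n\ge k$, let $\psi_{k,n}=v_{k,0}\circ\dots\circ v_{n-1,0}\circ v_{n,1}$ and $J_{k,n}=\psi_{k,n}([0,1))$. For fixed $k$ these intervals partition $(0,1)$, and $\sup J_{k,n}\le2\inf J_{k,n}$ by concavity. Let $U_k(z)$ be the value of $\sum_{j\ge k}f_j(x_j)$ when $x_k=z$. Let $G_k$ be the function equal to $\int_0^1U_k\circ\psi_{k,n}$ on $J_{k,n}$. Then
\begin{equation}\label{eq:rec}
G_k(z)=f_k(0)+O(z)+G_{k+1}(T_{\alpha_k}z)\qquad(0<z<1/2).
\end{equation}

\begin{claim}\label{cl1}
There are numbers $c_k=O(1)$ such that, for $k\ge1$ and $0<\ve\le1/4$,
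\[
\frac1\ve\int_0^{2\ve}|G_k-c_k|\lesssim\ve+\sqrt{w_k/\ve}.
\]
\end{claim}

To prove this, condition on $\cG_k$ and suppose that $k$ is a renewal. Then $\rho_k=k$, the point $x_k$ is uniform, and $\Lip(\pi_k)\lesssim1$. By \eqref{eq:mean}, $\bE[S\mid\cG_k]=\pi_k(0)+c_*$ with $c_*=O(1)$. On $\{x_k\in J_{k,n}\}$, the point $x_{n+1}$ has the sub-probability density $\psi_{k,n}'$. By Fact \ref{khin} and Lemma \ref{branch}(c), the event $\{x_k\in J_{k,n},\,u_{n+1}=1\}$ has conditional probability
\[
\psi_{k,n}'(1)\ge\psi_{k,n}'(0)/4\ge|J_{k,n}|/4.
\]
On this event $\rho_{k+1}=n+1$, and
\[
\bE[S\mid\cG_{n+1}]=\int_0^1(\pi_k+U_k)\circ\psi_{k,n}=\pi_k(0)+G_k|_{J_{k,n}}+O(\inf J_{k,n}).
\]
So the conditional mean of the square defining $w_k$ is at least $\frac14\int_0^1|G_k(z)-c_*+O(z)|^2\,dz$. By \eqref{eq:ren}, there is a past for which this is $O(w_k)$. Let $c_k$ be its value of $c_*$. The Cauchy--Schwarz inequality proves the claim.

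\smallskip
Now let $\chi(z)=2\ve^{-2}(\ve-z)_+$ and $\chi_k=(\chi\circ v_{k,0})v_{k,0}'$. Both are probability densities supported in $[0,2\ve]$. On this interval $|v_{k,0}(z)-z|\lesssim\ve^{1+\alpha_k}$ and $|v_{k,0}'-1|\lesssim\ve^{\alpha_k}$, so $|\chi_k-\chi|\lesssim\ve^{\alpha_k-1}$. Put $\bar G_k=\int G_k\chi$. By \eqref{eq:rec} and Claim \ref{cl1},
\begin{align*}
\bar G_k-\bar G_{k+1}&=f_k(0)+O(\ve)+\int(G_{k+1}-c_{k+1})(\chi_k-\chi)\\
&=f_k(0)+O\big(\ve+\ve^{\alpha_k}\sqrt{w_{k+1}/\ve}\big).
\end{align*}
Also $|\bar G_k|\lesssim1+\sqrt{w_k/\ve}$. Take $I=[a,a')$ from the family, and write $L=|I|$ and $w(I)=\sum_{a<k\le a'}w_k$. Summing over $a<k<a'$ gives
\[
R\le C+CL\ve+C\Big(\frac{w(I)}\ve\Big)^{1/2}\Big(1+\sum_{k\in I}\ve^{2\alpha_k}\Big)^{1/2}.
\]
Note that $R\le L$. Choose $\ve=c_1R/L$ with $c_1$ small, and then $R_0$ large. The first two terms are absorbed on the left, and $\sum_{k\in I}\ve^{2\alpha_k}\ge L\ve\ge1$. Hence
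\begin{equation}\label{eq:w}
w(I)\gtrsim R^3/Y,\qquad\text{where }Y=L\sum_{k\in I}(R/L)^{2\alpha_k}.
\end{equation}

Let $\ell=\ell(I)$. By \eqref{eq:dens}, the probability in the lemma is $O(\ell^{1-\beta_*})$. Since $\sum_Iw(I)\le\bE S^2$, it suffices by \eqref{eq:w} to prove that
\begin{equation}\label{eq:Y}
\ell^{1-\beta_*}Y\lesssim R^{3-p}.
\end{equation}
Recall that $\ell^{1-\beta_*}\lesssim L^{1-p}$. If $p\ge3$, then $\ell^{1-\beta_*}Y\lesssim L^{3-p}\le R^{3-p}$.

Let $p<3$. The indices with $2\alpha_k\ge3-p$ contribute $O(L^{1-p}L^2(R/L)^{3-p})=O(R^{3-p})$. For the other indices we use $R^{2\alpha_k}\le R^{3-p}$ and $L\lesssim\ell^{-\beta_*}\le\ell^{-1/2}$. By Lemma \ref{branch}(a), they contribute at most
\[
R^{3-p}\ell^{1-\beta_*}\sum_{k\in I}L^{1-2\alpha_k}
\lesssim R^{3-p}\ell^{1/2-\beta_*}\sum_{k\in I}\ell^{\alpha_k}
\lesssim R^{3-p}\ell^{1/2-\beta_*}\log(1/\ell).
\]
As $\beta_*<1/2$, this proves \eqref{eq:Y}.
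\end{proof}

A \emph{run} is a maximal interval of times none of which is good. All symbols on a run are zero. For $R\ge4R_0$,
\begin{equation}\label{eq:runs}
\bE\,\#\{\text{runs containing some }[k,t)\text{ with }|A_t-A_k|>R\}\lesssim R^{-p}\,\bE|S|^2.
\end{equation}
Indeed, cut the time axis each time $A$ has moved by at least $R/4$ since the previous cut. If $[k,t)$ contains no complete piece, then $|A_t-A_k|\le3R/4+1\le R$. So each run counted in \eqref{eq:runs} contains a complete piece, and Lemma \ref{key} applies to the pieces.

\subsection{Smooth test functions}
Write $[h]=\max_{2\le j\le4}\|\nabla^jh\|_\infty$ and $\Psi(y)=\min\{y^2,y^3\}$. We need a special case of Burkholder's inequality.

\begin{fact}[{\cite[Theorem 21.1]{Bu}}]\label{burk}
If $\xi_n$ are the real differences of a martingale, with $\bE[\xi_n\mid\cH_n]=0$, then
\[
\bE\Psi\Big(\Big|\sum_n\xi_n\Big|\Big)\lesssim\bE\Psi\Big(\Big(\sum_n\bE[\xi_n^2\mid\cH_n]\Big)^{1/2}\Big)+\sum_n\bE\Psi(|\xi_n|).
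\]
\end{fact}

\begin{prop}\label{smooth}
Let $\sigma\ge2$ satisfy $\bE|S|^2\le\sigma^2$, and put $r=r(1/\sigma)$.
\begin{itemize}
\item[(a)] There are positive semidefinite matrices $Q_n=O(1)$ such that, for all $a\le a'$,
\[
\Cov(S_{a'}-S_a)=\sum_{a\le n<a'}Q_n+O(\sigma^2r).
\]
\item[(b)] For $h\in C^4(\bR^d)$, we have $|\bE h(S/\sigma)-\Phi_{\Cov(S/\sigma)}(h)|\lesssim r[h]$.
\end{itemize}
\end{prop}

\begin{proof}
$1^\circ$ \emph{A martingale.} Let $\tau_k$ be the first good time $\ge k$, and put
\begin{gather*}
\cH_k=\cG_{\tau_k},\qquad M_k=\bE[S\mid\cH_k],\qquad V_k=\Cov(S\mid\cH_k),\\
\xi_n=M_{n+1}-M_n,\qquad Q_n=\bE\,\xi_n\xi_n^{\mathsf T}.
\end{gather*}
The symbols determine $S$, so $M_\infty=S$ and $V_\infty=0$. Also $\sum_n\tr Q_n\le\sigma^2$. For $k\le j<\tau_k$ we have $x_j\lesssim(\tau_k-j)^{-p}$. Together with \eqref{eq:mean}, this gives
\[
M_k=S_{\tau_k}+O(1)=S_k+A_{\tau_k}-A_k+O(1).
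\]
If $n$ is not good, then $\xi_n=0$. If $n$ is good, then
\begin{equation}\label{eq:xi}
\xi_n=A_{\tau_{n+1}}-A_{n+1}+O(1).
\end{equation}
By Lemma \ref{tails} and \eqref{eq:runs}, for $R\ge1$,
\begin{gather}
\bP(|\xi_n|>R\mid\cH_n)\lesssim R^{-p},\qquad\sum_n\bP(|\xi_n|>R)\lesssim\sigma^2R^{-p},\label{eq:xitail}\\
\bP(|M_k-S_k|>R)\lesssim\min\{R^{1-p},\sigma^2R^{-p}\}.\notag
\end{gather}
(For bounded $R$, the second estimate is Chebyshev's inequality.) In particular $Q_n=O(1)$, and
\begin{equation}\label{eq:bdry}
\bE|M_k-S_k|^2\lesssim1+\int_1^{\sigma^2}R^{2-p}\,dR+\sigma^2\int_{\sigma^2}^\infty R^{1-p}\,dR\lesssim\sigma^2r^2.
\end{equation}
Since $\|M_{a'}-M_a\|_{L^2}\le\sigma$, part (a) follows.

\smallskip
$2^\circ$ \emph{Conditional covariances.} We claim that
\begin{equation}\label{eq:condcov}
\sum_{n\ge\tau_k}\big|\bE[\xi_n\xi_n^{\mathsf T}\mid\cH_k]-Q_n\big|\lesssim1,
\qquad\text{and hence}\qquad V_k=\sum_{n\ge\tau_k}Q_n+O(1).
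\end{equation}
The matrix $\bE[\xi_n\xi_n^{\mathsf T}\mid\cG_n]$ is a bounded function $\Gamma_n(u_n,\pi_n)$. Changing $\pi_n$ by a function of oscillation $\delta\lesssim1$ changes $\xi_n$, and hence $\Gamma_n$, by $O(\delta)$. Given $\cH_k$, the chain is regular from time $\tau_k$ on. Couple it with a chain started from $\mu$ by Lemma \ref{couple}, with coupling time $\tau$. For $n\ge\tau$ we have $u_n=u_n'$, and Lemma \ref{branch}(a) bounds the oscillation of $\pi_n-\pi_n'$ by
\[
C\sum_{j<\tau}(n-j)^{-p}\lesssim(n-\tau+1)^{1-p}.
\]
This is summable in $n$. The times $n<\tau$ contribute $O(\bE(\tau-\tau_k))=O(1)$. This proves \eqref{eq:condcov}.

\smallskip
$3^\circ$ \emph{Blocks.} Choose $0=k_0<\dots<k_J=\infty$ such that
\begin{equation}\label{eq:blocks}
J\lesssim\sigma^2,\qquad\sum_{k_j\le n<k_{j+1}}\tr Q_n\lesssim1.
\end{equation}
For example, close a block as soon as its sum reaches $1$. Put
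\[
\eta_j=(M_{k_{j+1}}-M_{k_j})/\sigma,\qquad e_j=(V_{k_{j+1}}-V_{k_j})/\sigma^2.
\]
Let $\iota(n)$ be the index of the block containing $n$. Put $L_j=\iota(\tau_{k_{j+1}})-\iota(\tau_{k_j})$ for $j<J-1$, and $L_{J-1}=0$. By \eqref{eq:condcov}, $|e_j|\lesssim\sigma^{-2}(1+L_j)$.

If $L_j>0$, then $\iota(\tau_{k_j})=j$, and $\tau_{k_i}-k_i\ge j+L_j-i$ for $j<i\le j+L_j$. These ranges of $i$ are disjoint for distinct $j$. Hence $\sum_jL_j^2\le2\sum_{i<J}(1+\tau_{k_i}-k_i)$. The mean of the right side is $O(J)$, so
\begin{equation}\label{eq:e}
\sum_j\bE|e_j|^2\lesssim\sigma^{-2},\qquad\sum_j\bE|\eta_j||e_j|\lesssim\sigma^{-1}.
\end{equation}
The second bound follows from the first because $\sum_j\bE|\eta_j|^2\le1$.

Let $X_n=\bE[|\xi_n|^2\mid\cH_n]$. By \eqref{eq:condcov} and \eqref{eq:blocks}, for $n$ in block $j$ we have $\bE[\sum_{n\le i<k_{j+1}}X_i\mid\cH_n]\lesssim1$. Expanding the square shows that the sum of the $X_n$ over a block has second moment $O(1)$. Apply Fact \ref{burk} to each coordinate of each $\eta_j$, and use \eqref{eq:xitail}:
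\begin{equation}\label{eq:psi}
\begin{split}
\sum_j\bE\Psi(|\eta_j|)&\lesssim J\sigma^{-3}+\sum_n\bE\Psi(|\xi_n|/\sigma)\\
&\lesssim\sigma^{-1}+\sigma^{-1}\int_1^\sigma R^{2-p}\,dR+\int_\sigma^\infty R^{1-p}\,dR\lesssim r.
\end{split}
\end{equation}

$4^\circ$ \emph{Lindeberg's method.} Assume $[h]\le1$, and let $\Lambda(y,V)=\bE h(y+V^{1/2}Z)$. Differentiating $\Lambda$ in $V$ in a direction $e$ gives $\frac12\tr(e\,\nabla^2\Lambda)$, where $\nabla$ acts on $y$. At $(y,V)=(M_{k_j}/\sigma,V_{k_j}/\sigma^2)$, Taylor's formula gives
\begin{align*}
\Lambda(y+\eta_j,V+e_j)-\Lambda(y,V)={}&\eta_j\cdot\nabla\Lambda+\tfrac12\tr\big((\eta_j\eta_j^{\mathsf T}+e_j)\nabla^2\Lambda\big)\\
&+\cR_j+O(|\eta_j||e_j|+|e_j|^2).
\end{align*}
Here $\cR_j=O(\Psi(|\eta_j|))$ is the remainder of the second-order expansion of $\Lambda(\cdot,V)$. The first two terms have conditional mean zero, the second by the law of total covariance.

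It remains to treat the initial step. We have $\bE M_0=0$ and $\Cov S=\bE M_0M_0^{\mathsf T}+\sum_nQ_n$. By \eqref{eq:bdry} and \eqref{eq:condcov}, $\bE|M_0|^2+\bE|V_0-\Cov S|\lesssim\sigma^2r^2$. Thus
\[
\bE\Lambda(M_0/\sigma,V_0/\sigma^2)=\Phi_{\Cov(S/\sigma)}(h)+O(r^2).
\]
Summing over $j$ and using \eqref{eq:e}, we get
\begin{equation}\label{eq:lind}
\bE h(S/\sigma)-\Phi_{\Cov(S/\sigma)}(h)=\sum_j\bE\cR_j+O(\sigma^{-1}+r^2).
\end{equation}
Now (b) follows from \eqref{eq:psi}.
\end{proof}

\subsection{High frequencies}
In this subsection and the next, we replace $f_n$ by $\Sigma_N^{-1/2}f_n$. Then $\Lip(f_n)\le b:=1/\sigma_N$, and $W=\sum_nf_n(x_n)$ has covariance $I_d$. We may assume that $b$ is small, since both distances in Theorem \ref{clt} are $O(1)$. Put
\[
r=r(b),\qquad m=\lceil\log^2(1/b)\rceil,\qquad W_I=\sum_{n\in I}f_n(x_n).
\]
Apply Proposition \ref{smooth}(a) to the functions $f_n/b$, and then part (b) to those with $n\in I$. After rescaling, we obtain positive semidefinite $Q_n=O(b^2)$ such that, with $Q_I=\sum_{n\in I}Q_n$,
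\begin{equation}\label{eq:win}
\Cov W_I=Q_I+O(r),\qquad|\bE h(W_I)-\Phi_{\Cov W_I}(h)|\lesssim r[h]
\end{equation}
for every interval $I\subset[0,N)$. Let $x'$ be an independent copy of the chain.

\begin{lem}\label{freq}
There are a constant $c_0>0$ and an event $\cE$, depending on $x$ and $x'$, such that $\bP(\cE^c)\lesssim b$ and
\[
\big|\bE[\mathbf 1_\cE e^{it\cdot W}]\big|\lesssim e^{-cm}\qquad\text{whenever }m\le|t|\le c_0/b.
\]
\end{lem}

\begin{proof}
Cut $[0,N)$ into consecutive \emph{windows} $I$ with $1/m\le\tr Q_I\le2/m$, leaving a remainder of trace less than $1/m$. There are at most $2dm$ windows, each of length $\gtrsim b^{-2}/m$. Let $\cE$ be the event that each window contains more than $m$ meetings. Splitting each window into $m+1$ parts and using Lemma \ref{tails}(b), we find
\[
\bP(\cE^c)\lesssim m^2(b^{-2}m^{-2})^{1-p}\lesssim b.
\]

$1^\circ$ \emph{Selecting intervals.} Fix $t$, and let $\theta=t/|t|$. The numbers $\theta\cdot Q_I\theta$, over all windows, sum to at least $3/4$, and each is at most $2/m$. So at least $m/4$ of them are $\ge1/(8dm)$. For these windows, \eqref{eq:win} gives $\Var(t\cdot W_I)\ge1$. Select $L\ge m/20$ of them, omitting the first and last windows, so that any two are separated by at least two other windows.

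Since $|t\cdot f_n|\le c_0$, for small $c_0$ the $l$th selected window has an initial segment $I_l=[a_l,a_l')$ with $1\le\Var(t\cdot W_{I_l})\le2$. Proposition \ref{smooth}(b), applied to $t\cdot f_n/c_0$ for $n\in I_l$ with $\sigma=\sqrt2/c_0$, gives
\begin{equation}\label{eq:cf}
|\bE e^{it\cdot W_{I_l}}|\le e^{-1/2}+Cr(c_0).
\end{equation}
By Lemma \ref{couple}, the expectation changes by $O(c_0)$ if $x$ is replaced by any regular chain started no later than $a_l$.

\smallskip
$2^\circ$ \emph{Averaging over interchanges.} Let $\kappa_l$ and $\kappa_l'$ be the first meetings $\ge a_l$ and $\ge a_l'$. Let $\Delta_l$ be the change in $W$ caused by interchanging the data on $[\kappa_l,\kappa_l')$. These interchanges preserve the law and the event $\cE$.

Given a set $B\subset\{1,\dots,L\}$, perform the interchanges $l\in B$ in decreasing order. The $l$th one affects only coordinates $n<\kappa_l'$. On $\cE$, a whole window, containing at least $m$ ones, separates $\kappa_l'$ from $\kappa_{l+1}$. By Lemma \ref{branch}(b), the interchanges already performed alter the effect of the $l$th by $O(b2^{-m})$. So $W$ becomes $W+\sum_{l\in B}\Delta_l+O(bm2^{-m})$. Averaging over all $B$ yields
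\begin{equation}\label{eq:cos}
\big|\bE[\mathbf 1_\cE e^{it\cdot W}]\big|\le\bE\Big[\mathbf 1_\cE\prod_{l=1}^L|\cos(t\cdot\Delta_l/2)|\Big]+O(m2^{-m}).
\end{equation}

$3^\circ$ \emph{Estimating the product.} Let $Y_l$ be the sum $W_{I_l}$ computed along the trajectory which has the symbols of $x$ on $I_l$ and equals $0$ at time $a_l'$. Define $Y_l'$ from $x'$ in the same way. By Lemma \ref{branch}(b),
\[
Y_l=W_{I_l}+O(b),\qquad\Delta_l=Y_l'-Y_l+O(bD_l),
\]
where $D_l=1+(\kappa_l-a_l)+(\kappa_l'-a_l')$. Let $\cE_l$ be the event that both neighbours of the $l$th selected window contain a meeting. On $\cE$, the $l$th factor in \eqref{eq:cos} is at most
\[
\Theta_l=\mathbf 1_{\cE_l}\min\big\{1,\ |\cos(t\cdot(Y_l'-Y_l)/2)|+Cc_0D_l\big\}.
\]
This variable is determined by the data $(s_n,u_n,s_n',u_n')$ up to the end of the right neighbour.

Condition on the data up to the first meeting in the left neighbour. This fixes $\Theta_1,\dots,\Theta_{l-1}$, and the two chains become independent and regular with a common law. So $D_l$ has conditional mean $O(1)$. Writing $\bE'$ for the conditional expectation,
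\[
\bE'\cos^2\big(t\cdot(Y_l'-Y_l)/2\big)=\tfrac12+\tfrac12|\bE'e^{it\cdot Y_l}|^2.
\]
By \eqref{eq:cf} and the remark after it, $\bE'\Theta_l\le((1+e^{-1})/2)^{1/2}+Cr(c_0)\le0.9$ for small $c_0$. Hence $\bE\prod_l\Theta_l\le0.9^L$, and the lemma follows from \eqref{eq:cos}.
\end{proof}

\subsection{Proof of Theorem \ref{clt} and Corollary \ref{stat}}
Fix even Schwartz functions $K,\chi$ on $\bR^d$ such that $K$ is a probability density, $\widehat K$ is supported in the unit ball, and $\widehat\chi=1$ on the unit ball. Write $K_\delta=\delta^{-d}K(\cdot/\delta)$, and similarly for $\chi$. Take $\delta=b/c_0$. Let $\nu$ be the law of $W$ minus the law of $Z$.

\begin{claim}\label{cl2}
If $h$ is measurable and $|h|\le1$, then $|\nu(h*K_\delta)|\lesssim r$.
\end{claim}

Put $g=h*K_\delta*\chi_{1/m}$. Then $\|\nabla^jg\|_\infty\lesssim m^j$ for $0\le j\le8$. We treat $h*K_\delta-g$ and $g$ separately.

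\smallskip
$1^\circ$ Let $\nu'=\bP(\cE\cap\{W\in\cdot\})-\bP(Z\in\cdot)$. It is within $O(b)$ of $\nu$ in total variation. We have $\nu'(h*K_\delta-g)=\int h\zeta$, where $\zeta=\nu'*(K_\delta-K_\delta*\chi_{1/m})$. The transform $\widehat\zeta$ is supported in $\{m\le|t|\le c_0/b\}$, and it is $O(e^{-cm})$ there by Lemma \ref{freq}. So $\|\zeta\|_\infty\lesssim b^{-d}e^{-cm}$. Also $\int|y|^2|\zeta(y)|\,dy\lesssim1$. Splitting at $|y|=1/b$ gives
\[
\int|\zeta|\lesssim b^{-2d}e^{-cm}+b^2\lesssim b.
\]
Thus $|\nu(h*K_\delta-g)|\lesssim b$.

\smallskip
$2^\circ$ Cut $[0,N)$ into $O(1)$ intervals $I_j$ with $\tr Q_{I_j}\le1/2$. For any $y\in\bR^d$, the function
\[
F(z;w)=g\Big(y+\sum_nf_n(z_n)+\sum_nf_n(w_n)\Big)
\]
has mixed differences $O(m^2\min\{1,b^2\|z-z'\|_1\|w-w'\|_1\})$. Apply Theorem \ref{gapless} at each cut, starting from the last. This replaces the $W_{I_j}$ in $\bE g(W)$ by independent copies, with error $O(m^2br)=O(r)$.

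Write the law of $W_{I_j}$ as $\gamma_j+\nu_j$, where $\gamma_j=\cN(0,\Cov W_{I_j})$, and expand the convolution of these laws. We use \eqref{eq:win} for each type of term.
\begin{itemize}
\item The term without any $\nu_j$ is a centered Gaussian law with covariance $I_d+O(r)$. It is within $O(r)$ of $\cN(0,I_d)$ in total variation.
\item In a term with exactly one $\nu_j$, the Gaussian factors have total covariance at least $I_d/4$. Convolving $g$ with them gives a function $\tilde g$ with $[\tilde g]\lesssim1$, and $|\nu_j(\tilde g)|\lesssim r$.
\item A term with at least two factors $\nu_j$ contributes $O(r^2m^8)=O(r)$, by two applications of \eqref{eq:win}.
\end{itemize}
Hence $|\nu(g)|\lesssim r$, and Claim \ref{cl2} is proved.

\smallskip
Let $\Lip(h)\le1$. Write $h=h_0+h_1$, where $h_0$ is the convolution of $h$ with $\cN(0,I_d)$. Then $[h_0]\lesssim1$, so $|\nu(h_0)|\lesssim r$ by \eqref{eq:win}. The function $h_1$ is $O(1)$, and $\|h_1-h_1*K_\delta\|_\infty\lesssim\delta$. Claim \ref{cl2} gives $|\nu(h_1)|\lesssim r$. Thus $d_\kappa(W,Z)\lesssim r$.

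For $d_c=d_c(W,Z)$ we use the usual smoothing argument. The outer and inner parallel sets $B^{\ve}$ and $B^{-\ve}$ of a convex set $B$ are convex, and $\bP(Z\in B^\ve\setminus B^{-\ve})\lesssim\ve$ uniformly in $B$ \cite[Corollary 3.2]{BR}. Choose $\ve\asymp\delta$ so that $K_\delta$ gives mass at least $3/4$ to $\{|y|<\ve\}$. For such $y$ we have $B\subset B^\ve+y\subset B^{2\ve}$, so $\nu(B^\ve+y)\ge\nu(B)-C\ve$. For every $y$ we have $\nu(B^\ve+y)\ge-d_c$. If $\nu(B)\ge0$, Claim \ref{cl2} therefore yields
\[
\tfrac34|\nu(B)|-\tfrac14d_c\le Cr.
\]
If $\nu(B)<0$, the same inequality follows by using $B^{-\ve}$. Taking the supremum over $B$ gives $d_c\lesssim r$. This proves Theorem \ref{clt}.

In the setting of Corollary \ref{stat}, correlations are $O(n^{1-p})$ by Theorem \ref{corr}. Hence $\Sigma_N/N=\Sigma+O(r(N^{-1/2})^2)$ and $\sigma_N^2\asymp N$. The Gaussian laws with covariances $\Sigma_N/N$ and $\Sigma$ are $O(|\Sigma_N/N-\Sigma|)$ apart in both distances, and the corollary follows.\qed

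\subsection{Proof of Theorem \ref{sharp}}
Here constants may depend on $f$. Write $T=T_{\beta_*}$, $\sigma=\sigma_N$ and $r=r(1/\sigma)$. Suppose that $f(0)\ne\hat\mu(f)$. After centering and a change of sign, $f(0)>0$. Summability of correlations gives $\sigma^2\lesssim N$. Lemma \ref{key}, applied to $\asymp N$ intervals of length $\lceil R_0/f(0)\rceil$, gives $\sigma^2\gtrsim N$.

\smallskip
$1^\circ$ \emph{The case $p>3$.} Let $g$ be Lipschitz with $g(1)=1$, and supported in a neighbourhood of $1$ of $\hat\mu$-measure at most $1/4$. The function $\mathbf 1_{[1/2,1]}+g\circ T-g$ is continuous at $1/2$, hence Lipschitz. It vanishes at $0$ and has positive mean. Let $f$ be a $1$-Lipschitz nonzero multiple of it. With probability at least $1/2$ we have $g(x_0)=g(x_N)=0$, and then $W$ lies in a fixed arithmetic progression of step $\Delta\asymp1/\sigma$.

By Chebyshev's inequality, $W$ has an atom of mass $\gtrsim\Delta$, so $d_c\gtrsim\Delta$. The $1$-Lipschitz function $h=(\Delta/10-\operatorname{dist}(\cdot,\text{progression}))_+$ satisfies $\bE h(W)\ge\Delta/20$ and $\bE h(Z)=(1+o(1))\Delta/100$. So $d_\kappa\gtrsim\Delta$ as well.

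\smallskip
$2^\circ$ \emph{The case $2<p\le3$.} In the proof of Proposition \ref{smooth}, take $k_j=j$ for $j\le N$ and $k_{N+1}=\infty$. This satisfies \eqref{eq:blocks}, and the last block contributes $O(\sigma^{-3})$ to \eqref{eq:lind}. For $n<N$ we have $\eta_n=\xi_n/\sigma\ge-C/\sigma$ by \eqref{eq:xi}, and $\bE[\Psi(|\eta_n|)\mid\cH_n]\lesssim r/N$ by \eqref{eq:xitail}. We first show that
\begin{equation}\label{eq:third}
\sum_{n<N}\bE[\eta_n^3;\ 0\le\eta_n\le1]\gtrsim r.
\end{equation}

The invariant density satisfies $\varphi(x)\asymp x^{-\beta_*}$ \cite{Th}. By Fact \ref{khin}, for small $z$,
\[
\bP(u_k\le z)=\int_0^z(\varphi(x)-\varphi(z))\,dx\gtrsim z^{1-\beta_*}.
\]
If $u_n<1/2$, then $u_{n+1}\le T(u_n)$. So there is no good time in $[k,k+m)$ when $u_k<\ell([k,k+m))$, and this threshold is $\asymp m^{-p}$. Thus $k$ lies in a run of length at least $m$ with probability $\gtrsim m^{1-p}$. By Lemma \ref{tails}(b), it lies in a run of length at least $\lambda m$ with probability $O((\lambda m)^{1-p})$.

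Fix a large $\lambda$, and sum over $k\in[N/3,2N/3]$. For $C\le m\le c\sigma$, the expected number of runs inside $(0,N)$ with length in $[m,\lambda m)$ is $\gtrsim Nm^{-p}$. By \eqref{eq:xi}, each such run produces an increment $\eta_n\asymp m/\sigma$ in $[0,1]$. Summing $N\sigma^{-3}m^{3-p}$ over the powers $m$ of $\lambda$ in this range gives \eqref{eq:third}.

Now let $h_0''=\arctan$, with $h_0(0)=h_0'(0)=0$. Let $h(y)=h_0(y)\vartheta(y/R)$, where $\vartheta$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$. Then $[h]\lesssim1$ uniformly in $R\ge1$. Put $y_n=M_n/\sigma$, so that $\bE y_n^2\le1$. We have $V_n/\sigma^2\lesssim1$ by \eqref{eq:condcov}, and
\[
\cR_n=\tfrac12\eta_n^3\int_0^1(1-s)^2\,\partial_y^3\Lambda(y_n+s\eta_n,V_n/\sigma^2)\,ds.
\]
Since $h_0'''(y)=(1+y^2)^{-1}$, Chebyshev's inequality gives
\[
\partial_y^3\Lambda(y,V)\ge c(1+y^2)^{-1}-CR^{-2}\qquad(|y|\le R/2,\ V\lesssim1).
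\]
In $\sum_n\bE\cR_n$, the events $\{\eta_n<0\}$, $\{\eta_n>R/4\}$ and $\{|y_n|>R/4\}$ contribute $O(\sigma^{-1})$, $O(rR^{2-p})$ and $O(rR^{-2})$ respectively. Outside them, the term $-CR^{-2}$ costs $O(r/R)$, because $\eta_n^3\le R\Psi(\eta_n)$.

For the positive term, keep only $\{0\le\eta_n\le1,\ |y_n|\le R'\}$, where $R'\le R/4$. By \eqref{eq:third}, it contributes at least $c(R')(cr-Cr/R'^2)$. Choose $R'$ large, and then $R$ large. Since $\sigma^{-1}+r^2=o(r)$, formula \eqref{eq:lind} gives
\[
\bE h(W)-\bE h(Z)\gtrsim r
\]
for large $N$. The function $h$ is fixed, smooth and compactly supported. So the left side is at most $\|h'\|_\infty d_\kappa(W,Z)$, and at most $\|h'\|_{L^1}d_c(W,Z)$.\qed

\end{document}
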